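# A short proof of the Darboux theorem for generalized complex structures on transitive Courant algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cortés–David local normal form for regular generalized complex structures on transitive Courant algebroids. The structure is first written as the image of a split Dirac structure under one *complex* inner automorphism. It is then normalised using one observation: an involutive subbundle is preserved by the exponentials of its own sections. Gualtieri's Darboux theorem is obtained as a special case and is not used.

## 1. The theorem

### Setting

Let $\mathfrak g$ be a compact semisimple Lie algebra with an invariant scalar product of neutral signature. The *untwisted* Courant algebroid $E=TM\oplus T^*M\oplus(M\times\mathfrak g)$ has as anchor the projection $\pi$ to $TM$. Its scalar product and bracket are

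$$\langle X+\xi+r,\;Y+\eta+s\rangle=\tfrac12\big(\xi(Y)+\eta(X)\big)+\langle r,s\rangle ,$$

$$[X+\xi+r,\;Y+\eta+s]=[X,Y]+\big(\mathcal L_X\eta-\iota_Yd\xi+2\langle dr,s\rangle\big)+\big(Xs-Yr+[r,s]_{\mathfrak g}\big).\tag{1}$$

As in any Courant algebroid, $[a,\cdot\,]$ is a derivation of both operations. We extend everything complex-linearly.

We identify a generalized complex structure with its $(1,0)$-bundle. This is an involutive subbundle $L=L^\perp\subset E^{\mathbb C}$ with $L\oplus\bar L=E^{\mathbb C}$. Put

$$W=\pi(L),\qquad \mathcal D=\{r\in\mathfrak g^{\mathbb C}:\ \xi+r\in L\text{ for some covector }\xi\}.$$

Following [CD1], a generalized complex structure on a transitive Courant algebroid with fibre type $\mathfrak g$ is *regular* if it is locally isomorphic to one on an untwisted algebroid for which $\mathcal D$ is a constant subalgebra of $\mathfrak g^{\mathbb C}$, normalised by a Cartan subalgebra $\mathfrak t\subset\mathfrak g$. A point is *regular* if $W$ has constant rank near it. We write

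$$\mathfrak h=\mathfrak t^{\mathbb C},\qquad \mathfrak d=\mathcal D\cap\mathfrak h,\qquad \mathfrak a=\mathcal D\cap\mathfrak t,\qquad p=\dim\mathfrak a .$$

The scalar product is nondegenerate on $\mathfrak t$, and $\mathfrak a$ is isotropic. So there is an isotropic subspace $\mathfrak c\subset\mathfrak t$ paired nondegenerately with $\mathfrak a$. Fix any such $\mathfrak c$ and any basis $v'_1,\dots,v'_p$ of it.

To state the result we use the notation of [CD1]:

$$L(W,\mathcal D,\sigma,\epsilon)=\big\{X+\xi+\sigma X+r:\ X\in W,\ r\in\mathcal D,\ \ \xi(Y)=2\epsilon(X,Y)-\langle\sigma Y,\sigma X+2r\rangle\ \ \forall\, Y\in W\big\}.$$

**Theorem** (Cortés–David [CD1, Theorem 2]). *Near a regular point, a regular generalized complex structure is equivalent to $L(W,\mathcal D,\sigma,\epsilon)$ on the untwisted algebroid over a product neighbourhood of $0$ in $\mathbb R^p\times\mathbb R^{2q}\times\mathbb C^k$, with coordinates $(x,y,z)$, where:*

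1. *$W$ is spanned by all the $\partial/\partial x^j$, $\partial/\partial y^j$ and $\partial/\partial\bar z^j$.*
2. *$\mathcal D=\mathfrak d\oplus\mathfrak n$ is constant, with $\mathfrak n$ the sum of the root spaces of a positive system. It projects onto the $(1,0)$-space of an invariant complex structure on $G/T$, where $G$ is a connected group with Lie algebra $\mathfrak g$ and $T=\exp(\mathfrak a\oplus\mathfrak c)$.*
3. *$\sigma=i\sum_{j=1}^p dx^j\otimes v'_j$.*
4. *$\epsilon=i\sum_{j=1}^q dy^j\wedge dy^{q+j}$.*

**A correction to item 2.** In [CD1], $T$ is described as a torus of dimension $p$. This phrase is an interpretation of the formula $\mathcal D=\mathfrak d\oplus\mathfrak n$ proved there, and it contains a slip. The dimension is $2p$, and if $T$ is not closed then $G/T$ must be read as a local homogeneous space. Section 4 shows that both changes are needed. The normal form itself is exactly that of [CD1].

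### Previous work and what is new

The case $\mathfrak g=0$ is Gualtieri's generalized Darboux theorem [G, §4]. The case where $M$ is a point goes back to Wang [W]. Structures with nondegenerate Poisson tensor are classified globally in [CD2].

To my knowledge, the only previous proof of the full theorem is that of [CD1]. It uses:

- a parametrisation of all Dirac structures by quadruples $(W,\mathcal D,\sigma,\epsilon)$, with its ambiguity and transformation laws;
- a criterion for $L\cap\bar L=0$, worked out in adapted bases;
- five general integrability conditions for quadruples;
- an extension lemma for gauge transformations, and a root-by-root computation of their effect;
- Gualtieri's $\bar\partial$-argument, redone with parameters.

The proof below needs none of these. It keeps from [CD1] the idea of obtaining $x$ from a primitive of $\sigma$, and $y$ from Darboux's theorem with parameters. It differs in two ways.

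First, all automorphisms are exponentials of inner derivations, and they are allowed to be complex. There are no compatibility equations to check, and $L$ can be split completely before any question of reality arises.

Second, all terms left over by Darboux's theorem are removed together by the one-line identity (7). This replaces both Gualtieri's argument and the final gauge transformation of [CD1].

Flows of inner derivations are a standard tool in Moser-type arguments; see [S] and [BLM]. Here the generators have zero anchor, so their flows are matrix exponentials and make sense over $\mathbb C$.

Section 4 also shows that the Cartan subalgebra hypothesis in the definition of regularity is redundant.

## 2. Preliminaries

We work near a point $m\in M$ and shrink $M$ freely.

### Two classical facts

Both facts are also used in [CD1].

**(A) Complex Frobenius theorem [N] and Poincaré lemma.** *Let $W\subset TM^{\mathbb C}$ be an involutive subbundle with $W+\bar W=TM^{\mathbb C}$. There are coordinates $(t,z)\in\mathbb R^l\times\mathbb C^k$ centred at $m$ in which the annihilator $W^\circ$ is spanned by $dz^1,\dots,dz^k$. Every closed section of $\Lambda^jW^*$, $j\ge1$, is locally exact.*

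For the last assertion, note that the differential on $\Lambda^\bullet W^*$ is $d_t+\bar\partial_z$. The radial homotopy in $t$ makes a closed form cohomologous to a $\bar\partial$-closed $(0,j)$-form in $z$ alone, and Dolbeault's lemma applies.

**(B) Darboux's theorem with parameters.** *Let $\phi:M\to\mathbb R^l$ be a submersion and $F=\ker d\phi$. Let $\lambda$ be a real 1-form with $d\lambda|_F$ nondegenerate. Then $\phi$ can be completed to a chart by functions $y^1,\dots,y^{2q}$ vanishing at $m$, so that*

$$\lambda=\lambda_0+dh+\mu,\qquad \lambda_0=2\sum_{j=1}^q y^j\,dy^{q+j},\qquad \mu|_F=0,$$

*for a real function $h$ and a real 1-form $\mu$.*

We recall Moser's proof. Choose fibre coordinates $y$ vanishing at $m$. After a linear change of $y$ depending smoothly on $\phi$, the forms $\omega=d\lambda|_F$ and $\omega_0=d\lambda_0|_F$ agree along $y=0$. The radial homotopy in $y$ gives $\omega-\omega_0=d_y\beta$, with $\beta=0$ along $y=0$. Define $Z_t\in\Gamma(F)$ by $\iota_{Z_t}(\omega_0+t\,d_y\beta)=-\beta$. It vanishes along $y=0$, so near $m$ its time-one flow exists and pulls $\omega$ back to $\omega_0$. In the resulting coordinates $\lambda-\lambda_0$ is closed on the fibres, and the radial homotopy gives $h$.

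### The subalgebra $\mathcal D$

**Lemma 1.** *For a regular structure, $\mathcal D=\mathcal D^\perp$ and item 2 of the Theorem holds. Moreover:*

*(a) the normaliser of $\mathcal D$ in $\mathfrak g^{\mathbb C}$ is $\mathfrak h+\mathcal D$;*

*(b) $\mathfrak h=\mathfrak t+i\mathfrak c+\mathfrak d$.*

*Proof.* Let $K=T^*M^{\mathbb C}$. Since $K\subset K^\perp$, the space $K\oplus\mathcal D=(L\cap K^\perp)+K$ equals its own orthogonal $(L+K)\cap K^\perp$. Hence $\mathcal D=\mathcal D^\perp$.

Being $\mathfrak h$-stable, $\mathcal D$ has the form $\mathfrak d\oplus\mathfrak n$, with $\mathfrak n=\bigoplus_{\alpha\in R^+}\mathfrak g_\alpha$ for some set of roots $R^+$. An invariant scalar product pairs $\mathfrak h$ only with $\mathfrak h$, and $\mathfrak g_\alpha$ only with $\mathfrak g_{-\alpha}$. So $\mathfrak d$ is its own orthogonal in $\mathfrak h$, and $R^+$ contains exactly one root of each pair $\pm\alpha$. As $\mathcal D$ is a subalgebra, $R^+$ is closed, and is therefore a positive system.

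(a) The normaliser is $\mathfrak h$-stable and contains $\mathfrak h\oplus\mathfrak n$. It contains no $\mathfrak g_{-\alpha}$ with $\alpha\in R^+$, because $[\mathfrak g_{-\alpha},[\mathfrak g_{-\alpha},\mathfrak g_\alpha]]=\mathfrak g_{-\alpha}\not\subset\mathcal D$.

(b) A vector of $\mathfrak t$ orthogonal to $\operatorname{Im}\mathfrak d$ is orthogonal to $\mathfrak d$, so it lies in $\mathfrak a$. If it is also orthogonal to $\mathfrak c$, it is zero. Thus $\mathfrak t=\mathfrak c+\operatorname{Im}\mathfrak d$, which is (b).

Finally, conjugation exchanges $\mathfrak g_\alpha$ and $\mathfrak g_{-\alpha}$, so $\mathcal D\cap\bar{\mathcal D}=\mathfrak a^{\mathbb C}$. Taking orthogonals gives $\mathcal D+\bar{\mathcal D}=(\mathfrak a^\perp)^{\mathbb C}$. Since $\mathfrak g=\mathfrak a^\perp\oplus\mathfrak c$, we get

$$\big(\mathfrak g/(\mathfrak a\oplus\mathfrak c)\big)^{\mathbb C}=\mathcal D/\mathfrak a^{\mathbb C}\ \oplus\ \bar{\mathcal D}/\mathfrak a^{\mathbb C}.$$

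This splitting defines an invariant complex structure on $G/T$, because $\mathcal D+\mathfrak c^{\mathbb C}$ is a subalgebra containing $\operatorname{Lie}T$. ∎

### Inner automorphisms

Consider sections $a=f+\theta$ of $E^{\mathbb C}$, where $f:M\to\mathfrak h$ and $\theta$ is a complex 1-form. By (1), the derivation $\delta_a=-[a,\cdot\,]$ is the bundle endomorphism

$$\delta_a(Y+\eta+s)=\big(\iota_Yd\theta-2\langle df,s\rangle\big)+\big(Yf-[f,s]_{\mathfrak g}\big).\tag{2}$$

Write $e^a=\exp\delta_a$, the exponential being taken fibrewise.

**Lemma 2.** *Let $a=f+\theta$ and $b=g+\eta$ be such sections.*

*(i) $e^a$ is an automorphism of $E^{\mathbb C}$. If $a$ is real, it is an automorphism of $E$.*

*(ii) $e^ae^b=e^{a+b-\langle df,g\rangle}$. In particular $e^ae^\eta=e^\eta e^a=e^{a+\eta}$.*

*(iii) If $a$ is a section of an involutive subbundle $\Lambda\subset E^{\mathbb C}$, then $e^a\Lambda=\Lambda$.*

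*Proof.* (i) The endomorphism $\delta_a$ is a derivation of the bracket and the scalar product, and $\pi\delta_a=0$. So its exponential preserves the bracket, the scalar product and the anchor.

(ii) The derivation property gives $[\delta_a,\delta_b]=-\delta_{[a,b]}$, and $[a,b]=2\langle df,g\rangle$ is a 1-form. The same identity shows that $\delta$ of a 1-form commutes with $\delta_a$ and $\delta_b$. Hence $e^ae^b=\exp\big(\delta_a+\delta_b+\frac12[\delta_a,\delta_b]\big)$.

(iii) Involutivity gives $\delta_a\Lambda\subset\Lambda$. ∎

## 3. Proof of the Theorem

By the definition of regularity, we may assume that $E$ is untwisted, $\mathcal D$ is constant and $W$ has constant rank. Applying $\pi$ to $L$ shows that $W$ is involutive and $W+\bar W=TM^{\mathbb C}$. Take $z$ from (A), and put

$$S=W\oplus W^\circ\oplus\mathcal D .$$

### Step 1. $L=e^{f+\theta}S$ for some complex $f$ and $\theta$

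Let $A$ be the projection of $L$ to $TM^{\mathbb C}\oplus\mathfrak g^{\mathbb C}$. It is an extension of $W$ by $\mathcal D$, so it has constant rank and its sections lift to $L$. Its sections are therefore closed under the bracket (1) taken modulo 1-forms.

Bracketing a section $X+r$ of $A$ with a constant $s\in\mathcal D$ gives $[r,s]_{\mathfrak g}\in A\cap\mathfrak g^{\mathbb C}=\mathcal D$. Thus

$$\text{the }\mathfrak g^{\mathbb C}\text{-component of every element of }L\text{ normalises }\mathcal D.\tag{3}$$

Fix a complex complement $\mathfrak h'$ of $\mathfrak d$ in $\mathfrak h$. By Lemma 1(a), $A$ is the direct sum of $\mathcal D$ and the graph of a smooth bundle map $\tau:W\to\mathfrak h'$. Since $\mathfrak h'$ is abelian, bracketing two sections of the graph gives

$$\tau[X,Y]=X(\tau Y)-Y(\tau X).$$

So $\tau$ is closed. By (A), $\tau=df|_W$ for some $f:M\to\mathfrak h'$ with $f(m)=0$.

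Modulo 1-forms, $e^f$ sends $X$ to $X+Xf$ and preserves $\mathcal D$. Hence $L'=e^{-f}L$ projects onto $W\oplus\mathcal D$. It follows that $W^\circ\oplus\mathcal D$ is orthogonal to $L'$, and so is contained in $L'$.

We can therefore lift $W$ to $L'$ by a bundle map $X\mapsto X+\xi_X$. By isotropy, $\xi_X(Y)$ is skew on $W$; extend it to a complex 2-form $B$ on $M$. Comparing ranks,

$$L'=\{X+\iota_XB:X\in W\}\oplus W^\circ\oplus\mathcal D .$$

Cartan's formula gives

$$[X+\iota_XB,\;Y+\iota_YB]=[X,Y]+\iota_{[X,Y]}B+\iota_Y\iota_XdB,$$

so the involutivity of $L'$ forces $dB|_W=0$. By (A), $B|_W=d\theta|_W$ for a complex 1-form $\theta$. Then $L'=e^\theta S$, and $L=e^{f+\theta}S$. In particular, $S$ is involutive.

### Step 2. Removing the real part

Apply a fixed real-linear splitting of the sum in Lemma 1(b) to write $f=u+ix+w$. Here $u$, $x$, $w$ are smooth, vanish at $m$, and take values in $\mathfrak t$, $\mathfrak c$, $\mathfrak d$ respectively. By Lemma 2(ii),

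$$e^{f+\theta}=e^{u+\kappa}\,e^{i(x+\lambda)}\,e^{w}$$

for suitable real 1-forms $\kappa$ and $\lambda$. The first factor is a real automorphism, and the last preserves $S$ by Lemma 2(iii). So $L$ is isomorphic to

$$L_\lambda:=e^{i(x+\lambda)}S .$$

By (2), $\delta_{i(x+\lambda)}$ preserves $\mathfrak n$, because $\mathfrak n\perp\mathfrak h$. Its square vanishes on $W\oplus W^\circ\oplus\mathfrak d$, because $\mathfrak c$ is isotropic. Therefore

$$L_\lambda=\big\{X+\zeta+r+i\big(dx(X)+\iota_Xd\lambda-2\langle dx,r\rangle\big):\ X\in W,\ \zeta\in W^\circ,\ r\in\mathcal D\big\}.\tag{4}$$

In the notation of Section 1, this is $L(W,\mathcal D,\,i\,dx,\,\tfrac i2d\lambda)$. We write $x=\sum_jx^jv'_j$.

### Step 3. Nondegeneracy

Let $F=\ker dx\cap\ker dz\subset TM$, and note that $F\subset W$. Its annihilator $F^\circ\subset T^*M$ is spanned by the $p+2k$ forms $dx^j$, $\operatorname{Re}dz^j$, $\operatorname{Im}dz^j$. At each point define the real-linear map

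$$\nu:\mathfrak a\oplus W^\circ\to F^\circ,\qquad \nu(r,\zeta)=\operatorname{Im}\zeta-2\langle dx,r\rangle .$$

For $X\in F$, $r\in\mathfrak a$ and $\zeta\in W^\circ$, formula (4) gives

$$(X+r+\operatorname{Re}\zeta)+i\big(\iota_Xd\lambda+\nu(r,\zeta)\big)\in L_\lambda ,\tag{5}$$

where both expressions in parentheses are real. Since $L_\lambda$ contains no nonzero real vector,

$$\iota_Xd\lambda+\nu(r,\zeta)=0\quad\Longrightarrow\quad X=0,\ \ r=0,\ \ \zeta=0 .\tag{6}$$

Taking $X=0$ in (6) shows that $\nu$ is injective. Its domain has real dimension $p+2k$, so $\nu$ is an isomorphism onto $F^\circ$ and $(x,z)$ is a submersion.

Now (6) says that $X\in F$ and $\iota_Xd\lambda\in F^\circ$ imply $X=0$. That is, $d\lambda|_F$ is nondegenerate.

### Step 4. Absorbing the remainder

Apply (B) to $\phi=(x,z)$. We obtain a chart $(x,y,z)$ centred at $m$, and a decomposition $\lambda=\lambda_0+dh+\mu$ with $\mu\in\Gamma(F^\circ)$.

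Put $(r,\zeta)=\nu^{-1}(\mu)$ and $b=r+\operatorname{Re}\zeta$. Then $b$ is a smooth *real* section, and $b+i\mu$ is a section of $L_\lambda$ by (5). Lemma 2 and $\delta_{dh}=0$ give

$$L_\lambda=e^{-b-i\mu}L_\lambda=e^{-b}L_{\lambda-\mu}=e^{-b}L_{\lambda_0}.\tag{7}$$

Hence the real automorphism $e^{b}e^{-u-\kappa}$ carries $L$ to

$$L_{\lambda_0}=L\Big(W,\ \mathcal D,\ i\sum_j dx^j\otimes v_j',\ i\sum_j dy^j\wedge dy^{q+j}\Big).$$

This gives items 3 and 4. Item 1 holds because $W$ is the common kernel of the $dz^j$, and item 2 is part of Lemma 1. Shrinking the chart to a product completes the proof. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### The Cartan subalgebra hypothesis is automatic

**Proposition.** *Let $L$ be a generalized complex structure on the untwisted algebroid, with $W$ of constant rank and $\mathcal D$ constant. Then $\mathcal D$ is a subalgebra normalised by a Cartan subalgebra of $\mathfrak g$.*

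*Proof.* We adapt the classical normaliser argument for compact homogeneous complex manifolds (cf. [T]). Let $N$ be the normaliser of $\mathcal D$ in $\mathfrak g^{\mathbb C}$. The proof of (3) used no Cartan subalgebra, so (3) holds. In particular $\mathcal D\subset N$, so $\mathcal D$ is a subalgebra. Since $L+\bar L=E^{\mathbb C}$, (3) also gives $N+\bar N=\mathfrak g^{\mathbb C}$, and hence $\mathfrak g+N=\mathfrak g^{\mathbb C}$.

Let $G\subset G^{\mathbb C}$ be the adjoint groups, acting on the Grassmannian of $\mathfrak g^{\mathbb C}$. The last equality says that the compact orbit $G\cdot\mathcal D$ is open in the connected orbit $G^{\mathbb C}\cdot\mathcal D$. So the two orbits coincide and form a projective variety.

Let $\mathfrak t$ be any Cartan subalgebra of $\mathfrak g$. By Borel's theorem, a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point. So $\exp\mathfrak t^{\mathbb C}$ fixes $g\mathcal D$ for some $g\in G$, and $g^{-1}\mathfrak t$ normalises $\mathcal D$. ∎

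### Every normal form occurs

Let $\mathfrak d\subset\mathfrak h$ be any subspace equal to its own orthogonal in $\mathfrak h$, and put $\mathcal D=\mathfrak d\oplus\mathfrak n$. With $W$ as in item 1, we have $S=S^\perp$, and $S$ is involutive by (1). The same then holds for $L_{\lambda_0}$.

Suppose an element (4) of $L_{\lambda_0}$ is real. Then $X$ is real and $dx(X)=-\operatorname{Im}r\in\mathfrak c\cap\mathfrak a^\perp=0$. So $X\in F$, $r\in\mathfrak a$ and $\iota_Xd\lambda_0+\nu(r,\zeta)=0$. The $dy$, $dx$ and $dz$ components of this equation give $X=0$, $r=0$ and $\zeta=0$. Thus $L_{\lambda_0}$ is a regular generalized complex structure.

### Why item 2 needs the correction

Take $\mathfrak g=\mathfrak{su}(2)^6$, with the Killing form on three factors and its negative on the other three. Identify $\mathfrak t$ with $\mathbb R^{3,3}$ factor by factor. Let

$$v=(1,\sqrt2,\sqrt{13};\ \sqrt3,\sqrt6,\sqrt7),$$

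which is a null vector, and choose a null vector $v'$ with $\langle v,v'\rangle=1$.

The space $\{v,v'\}^\perp\subset\mathfrak t$ has signature $(2,2)$, so it carries an orthogonal complex structure. Let $\mathfrak d$ be the sum of its $(1,0)$-space and $\mathbb Cv$. Then $\mathfrak a=\mathbb Rv$, and the normal form with $q=k=0$ is a regular structure over $\mathbb R$. Every normal form over $\mathbb R$ has $p=1$.

Here $\dim G-p=17$ is odd, so no quotient of $G$ by a $p$-dimensional torus is a complex manifold. Moreover, a $(1,0)$-space contains no nonzero real vector, so $\operatorname{Lie}T$ must contain $v$. The coordinates of $v$ are rationally independent, so $\exp(\mathbb Rv)$ is dense in a six-dimensional maximal torus. Hence a subgroup $T$ of dimension $2p=2$ with the required property cannot be closed.
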